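\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
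\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Sh}{\mathrm{Sh}}

\begin{document}

\title[Refined class number formula at $s=1$]{$p$-adic Shintani class, refined regulators and the class number formula at $s=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The values at $s=1$ of the $p$-adic $L$-functions of a totally real field, multiplied by Gauss sums, form an element of the group ring of a ray class group. We prove that the leading term of this element for the augmentation filtration is a class number times a determinant of $p$-adic logarithms and local reciprocity maps. This refines the residue formula of Colmez. The result holds for every totally real field and every prime $p$, and does not depend on the conjectures of Stark or Leopoldt.
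\end{abstract}

\maketitle

\setcounter{section}{-1}

%
\section{Introduction}
%

Let $F$ be a totally real field of degree $d$. Colmez \cite{Col} proved that the $p$-adic zeta function of $F$ satisfies the analogue of the class number formula at $s=1$. In the same year, Gross \cite{Gro} conjectured a refinement of the complex class number formula at $s=0$. In this refinement the zeta function becomes an element of the group ring of an abelian Galois group, the order of vanishing is measured by the augmentation ideal, and logarithms are replaced by local reciprocity maps. For totally real fields, this problem was treated with Eisenstein and Shintani cocycles by Dasgupta and Spiess \cite{DS} and by Hirose \cite{Hir}.

The corresponding refinement of the formula of Colmez is tied to the Stark conjectures. Solomon \cite{So} assembled the $p$-adic $L$-values at $s=1$ into a twisted zeta element, and conjectured that it is the $p$-adic regulator of a Rubin-Stark element \cite{Ru}. The leading term of a Rubin-Stark element is in turn the subject of a conjecture of Mazur-Rubin \cite{MR} and Sano \cite{Sa}, which extends one of Darmon \cite{Dar}. Together these conjectures suggest a refined class number formula at $s=1$, whose statement involves only $p$-adic $L$-values and the arithmetic of $F$. For $F=\Q$ the Rubin-Stark elements are cyclotomic units, and the conjecture of Mazur-Rubin and Sano is known \cite{BKS}. For general $F$, even the existence of these elements is open. We know of no earlier unconditional proof of the formula in this case.

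In this paper we prove the formula for all $F$ and $p$. Let $\ff$ be an ideal prime to $p$ with $r\geq 1$ prime factors, let $G$ be the narrow ray class group modulo $\ff p^n$, and let $I$ be the augmentation ideal. Our main result, Theorem \ref{thm: main}, states that the twisted zeta element $\Theta$ lies in $I^{r-1}$ and satisfies
\begin{equation}\label{eq: intro}
	\Theta\equiv -h_Q\,\frac{E_p}{\sqrt{D}}\,
	\det\begin{pmatrix}\log_p\tau_i(u_j)\\ \rec_k(u_j)-1\end{pmatrix} \pmod{I^r}.
\end{equation}
Here $h_Q$ is the narrow class number of the ring of elements integral outside $\ff$, the $u_j$ form an oriented basis of its totally positive units, $E_p$ is the Euler factor at $p$, and $D$ is the discriminant. The rows are indexed by the $d$ embeddings of $F$ and by all but one of the primes dividing $\ff$. The case $r=1$ is the formula of Colmez.

The twisted zeta values are specializations, at the non-trivial torsion points of an algebraic torus, of a single equivariant cohomology class of degree $d-1$. This class is a negative moment of the measures attached to Shintani cones. It is a version of the $p$-adic polylogarithm of Bannai, Hagihara, Yamada and Yamamoto \cite{BHYY1}, \cite{BHYY2}, and we use their \v{C}ech description. The main problem is to determine its residue at the identity of the torus. The residue has degree $d$, so it vanishes on the group of global units and cannot be read off from the formula of Colmez. To compute it, we write the measure of a cone as a distribution divided by $d$ directional derivatives. These derivatives become invertible on homogeneous analytic functions once the degree is deformed formally. The residue turns out to be the determinant of the $p$-adic logarithms. The use of Bernoulli distributions and homogeneous primitives is adapted from \cite{Col}, and distributions with poles were applied to the Shintani cocycle by Steele \cite{St}. The passage from the residue to \eqref{eq: intro} follows the cohomological method of Spiess \cite{Sp}, as developed in \cite{DS} and \cite{Hir}.

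As an application, we obtain the first coefficient of $L_p(1,\chi)$ for characters $\chi$ of $p$-power order. Divisibilities of this kind were studied by Gras \cite{Gra}. When $p$ is odd and prime to the discriminant and class number of $F$, we deduce that infinitely many $\chi$ of order $p$ have $L_p(1,\chi)$ of valuation exactly $(d-1)/(p-1)$. In particular, \eqref{eq: intro} has non-trivial instances whether or not the $p$-adic regulator of $F$ vanishes.

We do not prove the conjectures of Solomon, of Mazur-Rubin and Sano, or of Leopoldt. Moreover, for $n=0$ and $r\geq2$, the leading term is killed by a power of $p$ depending only on $F$ and $p$ (Remark \ref{rem: order}).

The paper is arranged as follows. In the first section we define the twisted zeta element and the refined regulator. In the second section we construct the Shintani class and relate it to zeta values. The third section contains the calculation of the residue. In the last section we prove the main theorem and its corollaries. The appendix collects the facts on group cohomology that we use.

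\setcounter{tocdepth}{1}
\tableofcontents

%
\section{Twisted zeta elements and regulators}
%

\subsection{Ray class groups}

Let $\cO$ be the ring of integers of $F$, and let $F_+$ be the group of totally positive elements. We fix embeddings of $\overline\Q$ into $\C$ and $\C_p$, and we number the embeddings $\tau_1,\dots,\tau_d\colon F\to\overline\Q$. Let $\sqrt D\in\overline\Q$ be the positive square root of the discriminant. For $x_1,\dots,x_d$ in $F\otimes\R$ or $F\otimes\Q_p$, we write
$$
	\det(x_1,\dots,x_d):=\det(\tau_i(x_j)).
$$
The letter $N$ denotes the norm. We put
$$
	P:=\cO\otimes\Z_p,\qquad E_p:=\prod_{\fp\mid p}(1-N\fp^{-1}),
$$
and we denote by $\log_p\colon P^\times\to F\otimes\Q_p$ and $\log\colon F_+\to F\otimes\R$ the logarithms. Let $W\subset\C_p$ be the ring of integers of the completed maximal unramified extension $K$ of $\Q_p$.

We fix an integer $n\geq0$ and an integral ideal $\ff\neq\cO$ prime to $p$, with set of prime divisors $Q=\{\fq_1,\dots,\fq_r\}$. Let $F_k$, $\cO_k$ and $\ord_k$ be the completion, its ring of integers and the valuation at $\fq_k$. We put $F_Q:=\prod F_k$ and $\cO_Q:=\prod\cO_k$. We choose additive characters $\psi_k\colon F_k\to\overline\Q{}^\times$ which are trivial on $\cO_k$ but not on $\fq_k^{-1}\cO_k$, and we put $\psi:=\prod\psi_k$. The values of $\psi$ are roots of unity of order prime to $p$, hence lie in $W$.

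Let $G$ be the narrow ray class group modulo $\ff p^n$, viewed as a quotient of the finite id\`eles. We have natural homomorphisms
$$
	\rec_k\colon F_k^\times\to G,\qquad \rec_Q:=\prod_k\rec_k\colon F_Q^\times\to G,\qquad \rec_p\colon P^\times\to G.
$$
For an ideal $\fm$ prime to $p\ff$, let $[\fm]\in G$ be the class of an id\`ele which generates $\fm$ and has component $1$ at the primes dividing $p\ff$. If $\alpha\in F_+$ is prime to $p$ and $(\alpha)'$ is the part of $(\alpha)$ prime to $\ff$, then
\begin{equation}\label{eq: product}
	\rec_Q(\alpha)\rec_p(\alpha)[(\alpha)']=1.
\end{equation}
We put $R:=W[G]$ and let $I$ be the kernel of the augmentation $R\to W$.

Let $\cO[1/Q]$ be the ring of elements of $F$ integral outside $Q$, and let $h_Q$ be its narrow class number. We will use the free abelian groups
$$
	U:=\cO[1/Q]^\times\cap F_+,\qquad \Delta:=\cO^\times\cap F_+,\qquad \Delta_\ff:=\Delta\cap(1+\ff).
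$$
The first has rank $d+r-1$, and the other two have rank $d-1$.

\subsection{The twisted zeta element}

For $\mathrm{Re}\,s>1$, we define an element of $\C[G]$ by
\begin{equation}\label{eq: Theta s}
	\Theta(s):=\Bigl(\sum_x\psi(x)N(x\ff)^{-s}\rec_Q(x)\Bigr)\Bigl(\sum_\fm N\fm^{-s}[\fm]\Bigr).
\end{equation}
Here $x$ runs over the classes in $F_Q^\times/(1+\ff\cO_Q)$ contained in $\ff^{-1}\cO_Q$, the number $N(x\ff)$ is the index of $x\ff\cO_Q$ in $\cO_Q$, and $\fm$ runs over the integral ideals prime to $p\ff$. The function $\Theta(s)$ continues meromorphically to $\C$.

\begin{definition}\label{def: Theta}
Let $k_m:=(p-1)p^m-1$. The \emph{$p$-adic twisted zeta element} is
$$
	\Theta:=\lim_{m\to\infty}\Theta(-k_m)\in R.
$$
\end{definition}

We will see in Proposition \ref{pro: specialization} that $\Theta(-k_m)$ lies in $\overline\Q[G]$, and that the limit exists and lies in $R$. Up to normalization, this is the element studied in \cite{So}.

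Suppose $n=0$, and let $\chi$ be a totally even character of $G$ of conductor $\ff$. After applying $\chi$, only the terms with $N(x\ff)=1$ contribute to the first factor of \eqref{eq: Theta s}. Their sum is a Gauss sum $g(\chi)$, which divides $N\ff$ and is therefore a $p$-adic unit. By the interpolation property of the $p$-adic $L$-function \cite{CN}, \cite{DR}, we have
\begin{equation}\label{eq: L value}
	\chi(\Theta)=g(\chi)L_p(1,\chi).
\end{equation}

\subsection{The refined regulator}

We define an alternating form on $U$ by
\begin{equation}\label{eq: omega}
	\omega(u_1,\dots,u_d):=\frac{E_p}{\sqrt D}\det(\log_pu_1,\dots,\log_pu_d).
\end{equation}
Its values lie in $W$, as will follow from Theorem \ref{thm: residue}. We regard $\omega$ as an element of $H^d(U,W)$; see \S\ref{section: A1}. The homomorphism $u\mapsto\rec_k(u)-1$ defines a class $\lambda_k\in H^1(U,I/I^2)$.

We call a basis $u_1,\dots,u_{d+r-1}$ of $U$ \emph{positive} if the real matrix with rows
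$$
	(\log\tau_1u_j)_j,\ \dots,\ (\log\tau_du_j)_j,\ (\ord_2u_j)_j,\ \dots,\ (\ord_ru_j)_j
$$
has positive determinant.

\begin{definition}
The \emph{refined regulator} is
$$
	\Reg_Q:=\langle\omega\cup\lambda_2\cup\dots\cup\lambda_r,\ u_1\wedge\dots\wedge u_{d+r-1}\rangle\in I^{r-1}/I^r,
$$
where $(u_j)$ is a positive basis of $U$.
\end{definition}

Thus $\Reg_Q$ is $E_p/\sqrt D$ times the determinant in \eqref{eq: intro}, expanded along the first $d$ rows.

We will also need fundamental classes. If $\Delta'\subset\Delta$ has finite index, we let $\eta_{\Delta'}:=\varepsilon_1\wedge\dots\wedge\varepsilon_{d-1}$, where $(\varepsilon_j)$ is a basis of $\Delta'$ with $\det(1,\log\varepsilon_1,\dots,\log\varepsilon_{d-1})>0$. We let
$$
	\eta_U:=\eta_\Delta\wedge\pi_1\wedge\dots\wedge\pi_r,
$$
where $(\pi_j)$ is a basis of a complement of $\Delta$ in $U$ with $\det(\ord_k\pi_j)>0$.

Splitting each $x_j$ into a scalar and an element of trace zero gives the identity
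\begin{equation}\label{eq: trace}
	\det(x_1,\dots,x_d)=\frac1d\sum_{j=1}^d(-1)^{j-1}\Tr(x_j)\det(1,x_1,\dots,\widehat{x_j},\dots,x_d).
\end{equation}
Since $\Tr\log u=\sum_k\ord_k(u)\log N\fq_k$ for $u\in U$, it shows that a positive basis satisfies
\begin{equation}\label{eq: orientation}
	u_1\wedge\dots\wedge u_{d+r-1}=(-1)^{d-1}\eta_U.
\end{equation}

%
\section{The $p$-adic Shintani class}
%

We fix ideals $\fb$ prime to $p\ff$ which represent the narrow class group of $\cO[1/Q]$. In this section we attach a cohomology class to each of them. We put $A:=\fb\,\cO[1/Q]$ and $X:=A\cap F_+$. The group $A$ is dense in $P\times F_Q$, and it is a lattice in $(F\otimes\R)\times F_Q$.

\subsection{Cones}

We identify $F\otimes\R$ with $\R^d$ and put $e:=(0,\dots,0,1)$. Since $\Tr(\beta e)\neq0$ for $\beta\in F^\times$, the vector $e$ lies in no hyperplane spanned by elements of $F$. We treat the boundary of a cone by the perturbation of Colmez (see \cite{CDG}).

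\begin{definition}
For $\bv=(v_1,\dots,v_d)\in F_+^d$ and $x\in F$, we put $c_\bv(x):=\sgn\det(\bv)$ if $x+\delta e\in\sum_i\R_{>0}v_i$ for all small $\delta>0$, and $c_\bv(x):=0$ otherwise.
\end{definition}

If $\det(\bv)\neq0$, the support of $c_\bv$ is the set of $\sum t_iv_i$ in which each $t_i$ is subject to one of the conditions $t_i>0$ or $t_i\geq0$. Hence, for any positive multiples $w_i$ of $v_i$, it is the disjoint union of the translates of a half-open parallelepiped $\Pi$ by $\sum_i\Z_{\geq0}w_i$.

\begin{lemma}\label{lem: cones}
\begin{enumerate}
\item We have $c_{u\bv}(ux)=c_\bv(x)$ for $u\in F_+$.
\item We have $\sum_{i=0}^d(-1)^ic_{(v_0,\dots,\widehat{v_i},\dots,v_d)}=0$.
\item Let $X'\subset F_+$ be non-empty and stable under $\Delta_\ff$, and let $\sum_jn_j\bv_j$ be a chain with vertices in $X'$ which represents $\eta_{\Delta_\ff}$. Then
$$
	\sum_{\varepsilon\in\Delta_\ff}\sum_jn_jc_{\bv_j}(\varepsilon x)=1\qquad(x\in F_+).
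$$
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because $ue$ is a positive multiple of $e$. A tuple of elements of $F_+$ spans a simplex in the contractible $(d-1)$-manifold $M:=\R_{>0}^d/\R_{>0}$, and $c_\bv(x)$ is the local degree of this simplex at $x+\delta e$. For small $\delta$, this point avoids the faces of any locally finite family of such simplices. The sum in (2) is thus the degree of a boundary, which is zero. The sum in (3) is the degree of a cycle in the torus $M/\Delta_\ff$. By the definition of $\eta_{\Delta_\ff}$, this cycle represents the positively oriented fundamental class.
\end{proof}

\subsection{The measure of a cone}

For an open subset $V$ of $F_Q$ or $F_k$, let $S(V)$ be the free $R$-module of locally constant functions $V\to R$ with compact support. We write $S:=S(F_Q)$ and $S^0:=S(F_Q\setminus\{0\})$. The Fourier transform of $\Phi\in S$ is
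$$
	\widehat\Phi(x):=\int_{F_Q}\Phi(y)\psi(xy)\,dy,\qquad \mathrm{vol}(\cO_Q)=1.
$$
It again takes values in $R$, and its integral is $\Phi(0)$.

Let $\Lambda:=W[[P]]$ be the ring of $W$-valued measures on $P$. It is a domain, and it contains the group ring $W[A]$ through the Dirac measures $\delta_\alpha$. For $\bv\in X^d$, a $W$-valued $\Phi\in S$ and a compact open subset $Y\subset P$, consider the formal series
\begin{equation}\label{eq: series}
	\sum_{\alpha\in A\cap Y}c_\bv(\alpha)\widehat\Phi(\alpha)\delta_\alpha.
\end{equation}
Choose an integer $M>0$ such that $\widehat\Phi$ and $Y$ are invariant under translation by each $w_i:=Mv_i$. The product of \eqref{eq: series} with $\prod_i(1-\delta_{w_i})$ is a finite sum. Hence the series determines an element
\begin{equation}\label{eq: fraction}
	\mu_Y(\bv,\Phi):=\sgn\det(\bv)\,\frac{\sum_{\alpha\in\Pi\cap A\cap Y}\widehat\Phi(\alpha)\delta_\alpha}{\prod_i(1-\delta_{w_i})}
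\end{equation}
of the fraction field of $\Lambda$. Any other non-zero element of $W[A]$ which makes the series finite gives the same fraction, so the fraction depends linearly on the series. We extend $\mu_Y$ to all of $S$ by $R$-linearity, and we write $\mu:=\mu_P$.

By Lemma \ref{lem: cones} (2), $\mu_Y$ satisfies the cocycle relation in $\bv$. For $u\in U$, the Fourier transform of $\Phi(u\,\cdot)$ is $N(u)\widehat\Phi(u^{-1}\cdot)$. Therefore
\begin{equation}\label{eq: equivariance}
	\mu_{uY}(u\bv,\Phi(u\,\cdot))=N(u)\,u_*\mu_Y(\bv,\Phi).
\end{equation}

For a tuple $\bv$ of elements of $X$, of any length, we put
$$
	V_\bv:=\{y\in F_Q\mid\psi(v_iy)\neq1\text{ for all }i\}.
$$
This set is open and closed in $F_Q$, and does not contain $0$.

\begin{lemma}\label{lem: integrality}
If $\bv\in X^d$ and $\Phi\in S(V_\bv)$, then $\mu(\bv,\Phi)$ is an $R$-valued measure, and $\mu_Y(\bv,\Phi)$ is its restriction to $Y$.
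\end{lemma}

\begin{proof}
By linearity, we may assume that $\psi(v_iy)$ is a constant $\zeta_i\neq1$ on the support of $\Phi$. Then $\widehat\Phi(x+v_i)=\zeta_i\widehat\Phi(x)$. Choose $m$ such that $Y$ is stable under translation by $p^mP$. The series \eqref{eq: series} becomes finite when multiplied by $\prod_i(1-\zeta_i^{p^m}\delta_{p^mv_i})$. This element is a unit of $\Lambda$, because $\zeta_i$ has order prime to $p$. Multiplication by it commutes with restriction to $Y$. Both assertions follow.
\end{proof}

\subsection{Definition of the class}

We let $U$ act on $S$ by
\begin{equation}\label{eq: action}
	(u\Phi)(y):=\rec_Q(u)^{-1}\Phi(uy),
\end{equation}
and trivially on $R$. Consider the complexes
$$
	C_j:=\bigoplus_{\bv\in X^{j+1}}S(V_\bv)\ \subset\ C'_j:=\bigoplus_{\bv\in X^{j+1}}S,
$$
whose differential is the alternating sum of the maps omitting one vertex.

\begin{lemma}\label{lem: resolution}
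The complexes $C_\bullet$ and $C'_\bullet$ are free resolutions of the $R[U]$-modules $S^0$ and $S$.
\end{lemma}

\begin{proof}
The terms are free because $U$ acts freely on $X$. The complex $C'_\bullet\to S$ is contracted by adding a fixed vertex. The set $X$ generates $A$, which is dense in $F_Q$. Hence the sets $V_v$, for $v\in X$, cover $F_Q\setminus\{0\}$. A cycle of the augmented complex $C_\bullet\to S^0$ is therefore a finite sum of cycles, each of which involves only functions supported in a single $V_v$. Such a cycle is the boundary of the chain obtained by adding the vertex $v$.
\end{proof}

For $\bv\in X^d$ and $\Phi\in S(V_\bv)$, we put
$$
	\sigma(\bv,\Phi):=\int_{P^\times}N(x)^{-1}\rec_p(x)^{-1}\,d\mu(\bv,\Phi)\in R.
$$
By \eqref{eq: product}, we have $\rec_p(u)\rec_Q(u)=1$ for $u\in U$. Together with \eqref{eq: equivariance}, this shows that $\sigma$ is a $U$-invariant cocycle on $C_{d-1}$. Note that the exponent $-1$ of the norm is the only one for which this invariance holds.

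\begin{definition}
The \emph{$p$-adic Shintani class} is the class
$$
	\Sh_\fb\in\Ext^{d-1}_{R[U]}(S^0,R)=H^{d-1}(U,\Hom_R(S^0,R))
$$
of the cocycle $\sigma$.
\end{definition}

\subsection{Specialization to zeta values}

For $y\in F_Q^\times$, let $\Phi_y$ be the characteristic function of $y(1+\ff\cO_Q)$. It is fixed by $\Delta_\ff$, so evaluation gives a class $\Sh_\fb(\Phi_y)\in H^{d-1}(\Delta_\ff,R)$.

\begin{proposition}\label{pro: specialization}
The limit in Definition \ref{def: Theta} exists, and
$$
	\Theta=\sum_\fb N\fb\,[\fb]^{-1}\sum_{y}\rec_Q(y)\,\langle\Sh_\fb(\Phi_y),\eta_{\Delta_\ff}\rangle,
$$
where $y$ runs over representatives of the finite group $F_Q^\times/U(1+\ff\cO_Q)$.
\end{proposition}

\begin{proof}
Every ideal $\fm$ in \eqref{eq: Theta s} is of the form $(\alpha)'\fb^{-1}$ for a unique $\fb$ and an $\alpha\in X$ prime to $p$, which is unique modulo $U$. We write $x=y\alpha$. If we require $y$ to be one of the chosen representatives modulo $1+\ff\cO_Q$, then $\alpha$ is unique modulo $\Delta_\ff$. The condition $x\in\ff^{-1}\cO_Q$ means that $\alpha$ lies in
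$$
	\fa:=\fb\,\ff^{-1}\prod_k\fq_k^{-\ord_ky}.
$$
Using \eqref{eq: product}, we obtain $\Theta(s)=\sum_\fb[\fb]^{-1}\sum_y\rec_Q(y)\,\zeta_{\fb,y}(s)$, where
$$
	\zeta_{\fb,y}(s):=N\fa^{s}\sum_{\alpha\in(\fa\cap F_+\cap P^\times)/\Delta_\ff}\psi(y\alpha)\rec_p(\alpha)^{-1}N\alpha^{-s}.
$$
For $\alpha\in A$, we have $\widehat\Phi_y(\alpha)=N(\fa\fb^{-1})\psi(y\alpha)$ if $\alpha\in\fa$, and $\widehat\Phi_y(\alpha)=0$ otherwise.

The set $X':=\{v\in\fa\cap F_+\mid\psi(yv)\neq1\}$ is non-empty and stable under $\Delta_\ff$, and $\Phi_y$ is supported in $V_v$ for each $v\in X'$. Let $\sum n_j\bv_j$ be a chain with vertices in $X'$ representing $\eta_{\Delta_\ff}$. Then
$$
	\langle\Sh_\fb(\Phi_y),\eta_{\Delta_\ff}\rangle=\sum_jn_j\sigma(\bv_j,\Phi_y).
$$
By Lemma \ref{lem: cones} (3), the sum defining $\zeta_{\fb,y}$ may be taken over the cones $\bv_j$, with weights $n_jc_{\bv_j}$.

We now use the theorem of Shintani \cite{Sh}, in the form given by Cassou-Nogu\`es \cite{CN} and Katz \cite{Ka}. It applies to a cone on whose generators the additive character takes non-trivial values of order prime to $p$. For such a cone and any compact open $Y\subset P^\times$, the series $\sum_{\alpha\in A\cap Y}c_\bv(\alpha)\widehat\Phi_y(\alpha)N\alpha^{-s}$ continues to $\C$. Its value at an integer $-k\leq0$ is algebraic and equal to $\int_YN(x)^kd\mu(\bv,\Phi_y)$. Hence
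$$
	\zeta_{\fb,y}(-k)=N\fb\,N\fa^{-k-1}\sum_jn_j\int_{P^\times}N(x)^k\rec_p(x)^{-1}\,d\mu(\bv_j,\Phi_y).
$$
Since $z^{k_m}$ tends to $z^{-1}$ uniformly on $\Z_p^\times$, the assertion follows.
\end{proof}

%
\section{The residue of the Shintani class}
%

In this section we reduce all coefficients modulo $I$, and we indicate this by a bar. Thus $\overline S$ consists of $W$-valued functions, on which $U$ acts by $\Phi\mapsto\Phi(u\,\cdot)$. Evaluation at $0$ gives an exact sequence
\begin{equation}\label{eq: sequence}
	0\to\overline S{}^0\to\overline S\to W\to0.
\end{equation}
We call the connecting homomorphism
$$
	\partial\colon H^{d-1}(U,\Hom_W(\overline S{}^0,W))\to H^d(U,W)
$$
the \emph{residue map}.

The group $P^\times$ is the union of $p^dE_p$ balls $B=a+pP$. Each of them is stable under the subgroup $U_1:=U\cap(1+pP)$, which has finite index in $U$. We fix such a ball $B$ in the next two subsections.

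\subsection{Homogeneous primitives}

Let $\cA$ be the ring of rigid analytic functions over $K$ on the open polydisc $|x-a|<1$, where the norm is defined by any $\Z_p$-basis of $P$. This polydisc contains $B$, and $\cA$ contains $N(x)^{-1}$ and $\log_pN(x)$. Let $t$ be a variable. For $j\in\Z$, we let $\cH_j\subset\cA((t))$ be the space on which the Euler operator $\sum x_i\,\partial/\partial x_i$ acts by $j-dt$. Then
$$
	f_t(x):=N(x)^{-1}\exp(-t\log_pN(x))\in\cH_{-d}.
$$
We denote by $\partial_v$ the derivative in the direction $v$.

\begin{lemma}\label{lem: primitive}
Let $v\in B$. Then $\partial_v\colon\cH_j\to\cH_{j-1}$ is bijective for every $j$. Suppose that $g\in\cH_{j-1}$ lies in $\cA[[t]]$. If $j<0$, then $\partial_v^{-1}g\in\cA[[t]]$. If $j=0$, then
$$
	\partial_v^{-1}g\equiv-\frac{g(v)}{dt}\pmod{\cA[[t]]}.
$$
\end{lemma}

\begin{proof}
Since $v$ is a unit of $P$, we may choose a basis of $P$ in which $v=(1,0,\dots,0)$. The functions $x_1-1$ and $z_i:=x_i/x_1$, for $i\geq2$, are coordinates on our polydisc. The space $\cH_j$ consists of the products $x_1^{j-dt}h(z)$ with $h$ independent of $x_1$, where $x_1^{-dt}:=\exp(-dt\log_px_1)$. For a multi-index $m$, we have
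$$
	\partial_v(x_1^{j-dt}z^m)=(j-|m|-dt)\,x_1^{j-1-dt}z^m.
$$
For fixed $i$, the $p$-adic absolute value of the coefficient of $t^i$ in $(j-|m|-dt)^{-1}$ grows at most polynomially with $|m|$. Termwise division therefore preserves convergence on the open polydisc. It creates a pole in $t$ only in the terms with $|m|=j$. There is no such term if $j<0$, and only the term $m=0$ if $j=0$.
\end{proof}

The $\partial_v$, for $v\in B$, are thus commuting automorphisms of $\bigoplus_j\cH_j$.

\begin{lemma}\label{lem: pole}
There is a continuous function $\gamma\colon B^d\to K$ such that
$$
	\partial_{v_1}^{-1}\cdots\partial_{v_d}^{-1}f_t\equiv(-1)^d\,\frac{\gamma(\bv)}{t}\pmod{\cA[[t]]}.
$$
On the diagonal, it is given by $\gamma(v,\dots,v)=1/(d!\,N(v))$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: primitive}, the congruence holds with
$$
	\gamma(\bv)=\frac{(-1)^{d-1}}{d}\,(\partial_{v_2}^{-1}\cdots\partial_{v_d}^{-1}f_t)(v_1)\Big|_{t=0}.
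$$
At $t=0$ and for $j<0$, the operator $\partial_a^{-1}$ is continuous for the Fr\'echet topology of $\cA$, by the estimate in the previous proof. The operator $\partial_v^{-1}$ is its conjugate under multiplication by $v/a$. The group $1+pP$ acts jointly continuously on $\cA$, so $\gamma$ is continuous.

On the line through $v$, we have $f_0(x_1v)=x_1^{-d}/N(v)$. Taking $d-1$ homogeneous primitives multiplies the value at $x_1=1$ by $(-1)^{d-1}/(d-1)!$. This gives the value on the diagonal.
\end{proof}

\subsection{Regularization of the cocycle}

Let $\cD$ be the algebra of $K$-valued locally analytic distributions on $P$. By the Amice transform, it is a domain containing $\Lambda$. Let $\ell_v\in\cD$ be the distribution $g\mapsto(\partial_vg)(0)$, so that $(\ell_v\nu)(g)=\nu(\partial_vg)$. For $\nu\in\cD$ supported on $B$ and $v_1,\dots,v_m\in B$, we put
$$
	\mathcal{I}_t\Bigl(\frac{\nu}{\ell_{v_1}\cdots\ell_{v_m}}\Bigr):=\nu(\partial_{v_1}^{-1}\cdots\partial_{v_m}^{-1}f_t)\in K((t)).
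$$
The right hand side does not change if the numerator and the denominator are multiplied by the same $\ell_v$. Hence $\mathcal I_t$ is a well-defined linear form on the space of such fractions.

For $w\in P$, let $b_w\in\cD$ be the Bernoulli (or Volkenborn) distribution along $\Z_pw$. It has total mass $1$ and satisfies $(\delta_w-1)b_w=\ell_w$. Put $X_B:=X\cap B$. For $\bv\in X_B^d$ and any $\Phi\in\overline S$, formula \eqref{eq: fraction} with $p\mid M$ becomes
\begin{equation}\label{eq: nu}
	\mu_B(\bv,\Phi)=\frac{\nu}{\ell_{v_1}\cdots\ell_{v_d}},\quad
	\nu:=\frac{\sgn\det(\bv)}{(-M)^d}\prod_ib_{w_i}\sum_{\alpha\in\Pi\cap A\cap B}\widehat\Phi(\alpha)\delta_\alpha.
\end{equation}
The distribution $\nu$ is supported on $B$, since $w_i\in pP$.

\begin{definition}
We put $Z_t(\bv,\Phi):=\mathcal I_t(\mu_B(\bv,\Phi))$.
\end{definition}

\begin{proposition}\label{pro: regularization}
The function $Z_t$ satisfies the cocycle relation in $\bv$, and has the following properties.
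\begin{enumerate}
\item If $\Phi$ is supported in $V_\bv$, then $Z_t(\bv,\Phi)=\int_Bf_t\,d\mu(\bv,\Phi)$.
\item For $u\in U_1$, we have $Z_t(u\bv,u\Phi)=\exp(-t\log_pNu)\,Z_t(\bv,\Phi)$.
\item We have $Z_t(\bv,\Phi)\equiv t^{-1}\Phi(0)\rho(\bv)$ modulo $K[[t]]$, where
$$
	\rho(\bv):=\frac{\det(\bv)\,\gamma(\bv)}{p^d\sqrt D\,N\fb}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
The cocycle relation follows from that of $\mu_B$, and (1) follows from Lemma \ref{lem: integrality}. For (2), we combine \eqref{eq: equivariance} with the identities $u_*\ell_v=\ell_{uv}$, $\partial_v(g\circ u)=(\partial_{uv}g)\circ u$ and
$$
	f_t(ux)=N(u)^{-1}\exp(-t\log_pNu)f_t(x).
$$

By Lemma \ref{lem: pole}, the polar part of $Z_t$ is $(-1)^d\gamma(\bv)\nu(1)/t$, with $\nu$ as in \eqref{eq: nu}. The set $A\cap B$ is a coset of $pA$, which is a lattice of covolume $p^d\sqrt D\,N\fb$ in $\R^d\times F_Q$. The sum of $\widehat\Phi$ over $\Pi\cap A\cap B$ is a sum over a full period, so it equals
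$$
	\frac{\mathrm{vol}(\Pi)}{p^d\sqrt D\,N\fb}\int_{F_Q}\widehat\Phi=\frac{M^d|\det(\bv)|}{p^d\sqrt D\,N\fb}\,\Phi(0).
$$
Here $\det(\bv)/\sqrt D$ is a rational number, so its real and $p$-adic meanings agree. This proves (3).
\end{proof}

Taking polar parts in the cocycle relation and in (2), we see that $\rho$ is a $U_1$-invariant cocycle on $X_B^d$. It thus defines a class in $H^{d-1}(U_1,K)$.

\begin{lemma}\label{lem: volume}
For $u_1,\dots,u_{d-1}\in U_1$, we have
$$
	\langle\rho,u_1\wedge\dots\wedge u_{d-1}\rangle=\frac{\det(1,\log_pu_1,\dots,\log_pu_{d-1})}{d\,p^d\sqrt D\,N\fb}.
$$
\end{lemma}

\begin{proof}
Fix $v\in X_B$ and put $a_i:=u_i^{p^m}$. By multilinearity and \eqref{eq: shuffle}, the left hand side is equal to
$$
	p^{-m(d-1)}\sum_{\pi\in\mathfrak S_{d-1}}\sgn(\pi)\,\rho(v,\ a_{\pi(1)}v,\ \dots,\ a_{\pi(1)}\cdots a_{\pi(d-1)}v)
$$
for every $m$. We let $m$ tend to infinity. Then $(a_i-1)/p^m$ tends to $\log_pu_i$. Subtracting each column from the next, we see that the determinant in the term $\pi$, divided by $p^{m(d-1)}$, tends to
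$$
	\sgn(\pi)\,N(v)\det(1,\log_pu_1,\dots,\log_pu_{d-1}).
$$
The factor $\gamma$ tends to $1/(d!\,N(v))$ by Lemma \ref{lem: pole}. Adding the $(d-1)!$ terms gives the result.
\end{proof}

\subsection{Calculation of the residue}

\begin{theorem}\label{thm: residue}
We have $\partial\,\overline{\Sh}_\fb=N\fb^{-1}\omega$ in $H^d(U,W)$, where $\omega$ is the form \eqref{eq: omega}.
\end{theorem}

\begin{proof}
The group $H^d(U,W)=\Hom(\bigwedge^dU,W)$ injects into $H^d(U_1,K)$, so we may calculate in the latter. The cocycle $\overline\sigma$ is the sum over the balls $B$ of the $U_1$-invariant cocycles
$$
	\sigma_B(\bv,\Phi):=\int_BN(x)^{-1}d\mu(\bv,\Phi).
$$
Every element of $pA$ is a difference of two elements of $X_B$, and $pA$ is dense in $F_Q$. Hence Lemma \ref{lem: resolution} remains true with $X_B$ and $U_1$ in place of $X$ and $U$. The residue of $\sigma_B$ may therefore be computed with vertices in $X_B$. It is obtained by extending $\sigma_B$ to a $U_1$-invariant cochain on $\overline C{}'_{d-1}$ and taking the coboundary.

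Let $\widetilde\sigma_B(\bv,\Phi)$ be the constant term of
$$
	\exp(t\log_pNv_1)\,Z_t(\bv,\Phi).
$$
By Proposition \ref{pro: regularization} (1) and (2), this is such an extension. Since $Z_t$ is a cocycle, the value of the coboundary of $\widetilde\sigma_B$ at $(v_0,\dots,v_d)$ and $\Phi$ is the constant term of
$$
	\bigl(\exp(t\log_pNv_1)-\exp(t\log_pNv_0)\bigr)\,Z_t((v_1,\dots,v_d),\Phi).
$$
By Proposition \ref{pro: regularization} (3), this constant term is
$$
	\Phi(0)\,(\log_pNv_1-\log_pNv_0)\,\rho(v_1,\dots,v_d).
$$
The residue of $\sigma_B$ is thus the cup product $(\log_p\circ N)\cup\rho$. By Lemma \ref{lem: volume} and \eqref{eq: trace}, its value on $u_1\wedge\dots\wedge u_d$ is
$$
	\frac{\det(\log_pu_1,\dots,\log_pu_d)}{p^d\sqrt D\,N\fb}.
$$
We obtain the theorem by summing over the $p^dE_p$ balls.
\end{proof}

%
\section{The refined class number formula}
%

We now return to coefficients in $R$.

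\subsection{The zeta element as a cup product}

We let $U$ act on $S(F_k)$ by $(u\Phi)(y):=\rec_k(u)^{-1}\Phi(uy)$. The tensor product over $R$ of these modules is $S$, with the action \eqref{eq: action}. The function $\rec_k\colon F_k^\times\to R$ is invariant for this action. Hence
$$
	\kappa_k(u):=\rec_k\cdot\,(\one_{u^{-1}\cO_k}-\one_{\cO_k})
$$
is a $1$-cocycle of $U$ with values in $S(F_k^\times)$. We put
$$
	\kappa:=\kappa_1\cup\dots\cup\kappa_r\in H^r(U,S^0).
$$

\begin{proposition}\label{pro: cup}
We have $\Theta=\sum_\fb N\fb\,[\fb]^{-1}\langle\Sh_\fb\cup\kappa,\eta_U\rangle$.
\end{proposition}

\begin{proof}
In the notation of \S\ref{section: A3}, the class $\kappa$ is the image of $e_1\cup\dots\cup e_r$ under the $U$-equivariant map $T\to S^0$ given by multiplication by $\rec_Q$. Lemma \ref{lem: transfer} gives
$$
	\langle\Sh_\fb\cup\kappa,\eta_U\rangle=\sum_{z\in F_Q^\times/U\cO_Q^\times}\langle\Sh_\fb(\rec_Q\cdot\one_{z\cO_Q^\times}),\eta_\Delta\rangle.
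$$
If $y$ runs over representatives of $z\cO_Q^\times/\Delta(1+\ff\cO_Q)$, then
$$
	\rec_Q\cdot\one_{z\cO_Q^\times}=\sum_y\rec_Q(y)\sum_{\varepsilon\in\Delta/\Delta_\ff}\varepsilon\Phi_y.
$$
The transfer of $\eta_\Delta$ to $\Delta_\ff$ is $\eta_{\Delta_\ff}$. By the projection formula, the inner sum therefore contributes $\langle\Sh_\fb(\Phi_y),\eta_{\Delta_\ff}\rangle$. We conclude by Proposition \ref{pro: specialization}.
\end{proof}

\begin{lemma}\label{lem: leading}
Put $J:=I^{r-1}/I^r$. The class $\kappa$ is represented by a cocycle with values in $I^{r-1}S^0$, whose image in $H^r(U,\overline S{}^0\otimes_WJ)$ is
$$
	\partial(\lambda_2\cup\dots\cup\lambda_r).
$$
Here $\partial$ is the connecting homomorphism of the sequence \eqref{eq: sequence} tensored with $J$.
\end{lemma}

\begin{proof}
In the larger module $S(F_k)$, the cocycle $\kappa_k$ is cohomologous to
$$
	\kappa_k'(u):=\kappa_k(u)-(u-1)\one_{\cO_k}=\kappa_k(u)-\rec_k(u)^{-1}\one_{u^{-1}\cO_k}+\one_{\cO_k}.
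$$
This function vanishes modulo $I$. Its value at $0$ is $1-\rec_k(u)^{-1}$, which is congruent to $\lambda_k(u)$ modulo $I^2$.

The module $S(F_1^\times)\otimes S(F_2)\otimes\dots\otimes S(F_r)$ is contained in $S^0$. Hence $\kappa$ is represented by
$$
	\kappa':=\kappa_1\cup\kappa_2'\cup\dots\cup\kappa_r',
$$
which takes values in $I^{r-1}S^0$. Modulo $I$, the cocycle $\kappa_1$ is the coboundary of $\one_{\cO_1}$. Modulo $I^r$, the cocycle $\kappa'$ is thus the coboundary of the cochain $\one_{\cO_1}\cup\kappa_2'\cup\dots\cup\kappa_r'$, which takes values in $\overline S\otimes_WJ$. The value of this cochain at $0\in F_Q$ is $\lambda_2\cup\dots\cup\lambda_r$, as required.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm: main}
Let $F$ be a totally real field and $p$ a prime. Let $n\geq0$, and let $\ff$ be an integral ideal prime to $p$ with $r\geq1$ prime divisors. Then the $p$-adic twisted zeta element $\Theta\in W[G]$ lies in $I^{r-1}$, and
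$$
	\Theta\equiv-h_Q\Reg_Q\pmod{I^r}.
$$
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{pro: cup} and Lemma \ref{lem: leading}. Put $\lambda:=\lambda_2\cup\dots\cup\lambda_r$. By Lemma \ref{lem: leading}, Lemma \ref{lem: adjoint} and Theorem \ref{thm: residue}, we have modulo $I^r$
\begin{align*}
	\langle\Sh_\fb\cup\kappa,\eta_U\rangle&\equiv\langle\overline{\Sh}_\fb\cup\partial\lambda,\eta_U\rangle\\
	&=(-1)^d\langle\partial\,\overline{\Sh}_\fb\cup\lambda,\eta_U\rangle
	=(-1)^dN\fb^{-1}\langle\omega\cup\lambda,\eta_U\rangle.
\end{align*}
By \eqref{eq: orientation}, the last expression is $-N\fb^{-1}\Reg_Q$. The element $[\fb]$ acts trivially on $I^{r-1}/I^r$. Each of the $h_Q$ terms in Proposition \ref{pro: cup} is therefore congruent to $-\Reg_Q$.
\end{proof}

\begin{remark}
If $\ff=\fq$ is prime, the augmentation of $\Theta(s)$ is $N\fq^{1-s}-1$ times the Dedekind zeta function with its Euler factors at $p$ removed. After cancelling $\log_pN\fq$, the theorem becomes the formula of Colmez. If $F=\Q$, $n=0$ and $\ff=(q_1q_2)$, it reads
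$$
	\Theta\equiv(1-p^{-1})\bigl(\log_p(q_1)\,(\rec_1(q_2)-1)+\log_p(q_2)\,(\rec_2(q_1)-1)\bigr)\pmod{I^2},
$$
which may also be checked with the norm relations of cyclotomic units.
\end{remark}

\begin{remark}\label{rem: order}
Suppose $n=0$ and $r\geq2$. By \eqref{eq: trace}, there is an integer $c$, depending only on $F$ and $p$, such that $p^c\omega$ is a multiple of $\log_p\circ N=\sum_k\log_p(N\fq_k)\ord_k$ in $H^*(U,W)$. Since $\sum_k\lambda_k=0$, the product $\lambda_2\cup\dots\cup\lambda_r$ is a multiple of each $\lambda_k$. The number $N\fq_k-1$ divides $\log_pN\fq_k$ in $\Z_p$ and kills the image of $\cO_k^\times$ in $I/I^2$. Hence $\log_p(N\fq_k)\ord_k\cup\,\lambda_k=0$, and it follows that $p^c\Reg_Q=0$.
\end{remark}

\subsection{Values of $p$-adic $L$-functions}

In this subsection we take $n=0$. Let $\zeta$ be a primitive $p^m$-th root of unity.

\begin{corollary}\label{cor: character}
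Let $\chi=\zeta^\theta$, with $\theta\colon G\to\Z/p^m$, be a totally even character of conductor $\ff$. Put $\theta_k:=\theta\circ\rec_k\bmod p$, and let $(u_j)$ be a positive basis of $U$. Then $L_p(1,\chi)$ is divisible by $(\zeta-1)^{r-1}$ in $W[\zeta]$, and
$$
	\frac{g(\chi)L_p(1,\chi)}{(\zeta-1)^{r-1}}\equiv-h_Q\,\langle\omega\cup\theta_2\cup\dots\cup\theta_r,\ u_1\wedge\dots\wedge u_{d+r-1}\rangle\pmod{\zeta-1}.
$$
\end{corollary}

\begin{proof}
We apply $\chi$ to Theorem \ref{thm: main}, and use \eqref{eq: L value} and the congruence $\zeta^a-1\equiv a(\zeta-1)$ modulo $(\zeta-1)^2$.
\end{proof}

\begin{corollary}\label{cor: nonvanishing}
Suppose that $p$ is odd and divides neither $D$ nor the class number of $F$. Then there are infinitely many ray class characters $\chi$ of order $p$ and conductor prime to $p$ such that
$$
	\ord_pL_p(1,\chi)=\frac{d-1}{p-1}.
$$
\end{corollary}

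\begin{proof}
Let $\beta_1,\dots,\beta_d$ be a $\Z$-basis of $\cO$. Let $\phi_2,\dots,\phi_d$ be a basis of $\Hom(\Delta,\Z/p)$, and put $\phi_1:=-\phi_2-\dots-\phi_d$. We construct distinct primes $\fq_j=(\pi_j)$ with $\pi_j\in F_+$, and surjections $t_j\colon(\cO/\fq_j)^\times\to\Z/p$, for $1\leq j\leq d$, such that
\begin{equation}\label{eq: conditions}
	\pi_j\equiv1+p\beta_j\ \ (\mathrm{mod}\ p^2),\qquad t_j|_\Delta=\phi_j,\qquad t_i(\pi_j)=0\quad(i\neq j).
\end{equation}

Suppose that this has been done for the indices less than $j$. Let $H$ be the narrow ray class field modulo $p^2\fq_1\cdots\fq_{j-1}$. Let $g\in\Gal(H/F)$ be the Artin symbol of $(\pi)$, where $\pi\in F_+$ is congruent to $1+p\beta_j$ modulo $p^2$ and to $1$ modulo $\fq_1\cdots\fq_{j-1}$. It is trivial on $F(\mu_p)$, since $N\pi\equiv1$ modulo $p$. Let $L$ be the extension of $F(\mu_p)$ generated by the $p$-th roots of $\Delta$ and of $\pi_1,\dots,\pi_{j-1}$. By Kummer theory, there is a $g'\in\Gal(L/F(\mu_p))$ whose Kummer character is $\phi_j$ on $\Delta$ and zero on the $\pi_i$.

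The group $\Gal(F(\mu_p)/F)$ acts on $\Gal(L/F(\mu_p))$ through the cyclotomic character, which is non-trivial. Hence $L\cap H=F(\mu_p)$, and $g$ and $g'$ are the restrictions of one element of $\Gal(LH/F)$. By the Chebotarev density theorem, infinitely many primes $\fq_j$ have this element as a Frobenius. Such a prime has a totally positive generator $\pi_j$ congruent to $\pi$ modulo $p^2\fq_1\cdots\fq_{j-1}$. With the corresponding $p$-th power residue symbol as $t_j$, the conditions \eqref{eq: conditions} hold for the indices up to $j$.

Now put $\ff:=\fq_1\cdots\fq_d$. The homomorphism $\sum_jt_j$ on $(\cO/\ff)^\times$ kills $\Delta$, and the narrow class number is prime to $p$. It therefore extends to a homomorphism $\theta\colon G\to\Z/p$. The character $\chi=\zeta^\theta$ has conductor $\ff$, and it is totally even because its order is odd. We have $\theta_k|_\Delta=\phi_k$ and $\theta_k(\pi_j)=0$ for $k\neq j$. By \eqref{eq: product}, we also have $\theta_j(\pi_j)=0$.

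The group $U$ is generated by $\Delta$ and the $\pi_j$. Up to sign, the pairing in Corollary \ref{cor: character} is thus
$$
	\omega(\pi_1,\dots,\pi_d)\,\langle\phi_2\cup\dots\cup\phi_d,\eta_\Delta\rangle.
$$
The second factor is non-zero by the choice of the $\phi_k$. Since $p$ is unramified and $\log_p\pi_j\equiv p\beta_j$ modulo $p^2$, the first factor is congruent modulo $p$ to the unit $\pm\prod_{\fp\mid p}(N\fp-1)$. Finally, $h_Q$ and $g(\chi)$ are $p$-adic units. This proves the assertion.
\end{proof}

\appendix

%
\section{Cohomology of free abelian groups}
%

\subsection{Cochains and cup products}\label{section: A1}

Let $\Gamma$ be a finitely generated free abelian group which acts freely on a non-empty set $X$. Then $\Z[X^{\bullet+1}]$ is a free resolution of $\Z$, and the cup product of equivariant cochains is given by
$$
	(a\cup b)(v_0,\dots,v_{i+j})=a(v_0,\dots,v_i)\,b(v_i,\dots,v_{i+j}).
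$$
We have $H_j(\Gamma,\Z)=\bigwedge^j\Gamma$. For any $v\in X$, the class $u_1\wedge\dots\wedge u_j$ is represented by
\begin{equation}\label{eq: shuffle}
	\sum_{\pi\in\mathfrak S_j}\sgn(\pi)\,(v,\ u_{\pi(1)}v,\ \dots,\ u_{\pi(1)}\cdots u_{\pi(j)}v).
\end{equation}
If $\Gamma$ acts trivially on $M$, then evaluation identifies $H^j(\Gamma,M)$ with $\Hom(\bigwedge^j\Gamma,M)$, and the cup product with the exterior product of alternating forms. In particular, for homomorphisms $a_i$ with values in a commutative ring,
$$
	\langle a_1\cup\dots\cup a_j,\ u_1\wedge\dots\wedge u_j\rangle=\det(a_i(u_k)).
$$

\subsection{Connecting homomorphisms}

\begin{lemma}\label{lem: adjoint}
Let $J$ be a $W$-module with trivial action of $U$. For $a\in H^{d-1}(U,\Hom_W(\overline S{}^0,W))$ and $\lambda\in H^i(U,J)$, we have
$$
	a\cup\partial\lambda=(-1)^d\,\partial a\cup\lambda.
$$
\end{lemma}

\begin{proof}
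The sequence \eqref{eq: sequence} splits over $W$. We may therefore lift cocycles for $a$ and $\lambda$ to cochains $\widetilde a$ and $\widetilde\lambda$ with values in $\Hom_W(\overline S,W)$ and $\overline S\otimes_WJ$. The coboundary of $\widetilde a\cup\widetilde\lambda$ represents $\partial a\cup\lambda+(-1)^{d-1}a\cup\partial\lambda$.
\end{proof}

\subsection{Reduction to the global units}\label{section: A3}

Let $T$ be the group of finitely supported functions $F_Q^\times/\cO_Q^\times\to\Z$, on which $U$ acts by $\Phi\mapsto\Phi(u\,\cdot)$. Put
$$
	e_k(u):=\one_{u^{-1}\cO_k}-\one_{\cO_k}.
$$
Then $e_1\cup\dots\cup e_r$ is an $r$-cocycle with values in $T$.

\begin{lemma}\label{lem: transfer}
For $a\in H^{d-1}(U,\Hom(T,R))$, we have
$$
	\langle a\cup e_1\cup\dots\cup e_r,\eta_U\rangle=\sum_{z\in F_Q^\times/U\cO_Q^\times}\langle a(\one_{z\cO_Q^\times}),\eta_\Delta\rangle.
$$
\end{lemma}

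\begin{proof}
We evaluate on the cycle \eqref{eq: shuffle} for the basis $\varepsilon_1,\dots,\varepsilon_{d-1},\pi_1,\dots,\pi_r$. Since each $e_k$ vanishes on $\Delta$, only the permutations which put the $\pi_j$ last contribute. The left hand side is thus $\langle a(\Phi),\eta_\Delta\rangle$, where $\Phi\in T$ is the value of $e_1\cup\dots\cup e_r$ on the cycle for $\pi_1\wedge\dots\wedge\pi_r$. This pairing depends only on the class of $\Phi$ in the coinvariants $T_U$.

The cocycles $e_k$ are defined on $F_Q^\times/\cO_Q^\times=\Z^r$, in which the $\pi_j$ generate a subgroup of finite index. The value of $e_1\cup\dots\cup e_r$ on the standard fundamental class of $\Z^r$ is the characteristic function of a single point. The class $\pi_1\wedge\dots\wedge\pi_r$ is the transfer of this fundamental class. Hence $\Phi$ is the transfer of the class of a point, which is $\sum_z\one_{z\cO_Q^\times}$.
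\end{proof}

\begin{thebibliography}{BHYY2}

\bibitem[BHYY1]{BHYY1} K. Bannai, K. Hagihara, K. Yamada and S. Yamamoto, \emph{Canonical equivariant cohomology classes generating zeta values of totally real fields}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023).

\bibitem[BHYY2]{BHYY2} K. Bannai, K. Hagihara, K. Yamada and S. Yamamoto, \emph{$p$-adic polylogarithms and $p$-adic Hecke $L$-functions for totally real fields}, J. Reine Angew. Math. \textbf{791} (2022).

\bibitem[BKS]{BKS} D. Burns, M. Kurihara and T. Sano, \emph{On zeta elements for $\mathbb G_m$}, Doc. Math. \textbf{21} (2016).

\bibitem[CN]{CN} P. Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques}, Invent. Math. \textbf{51} (1979).

\bibitem[CDG]{CDG} P. Charollois, S. Dasgupta and M. Greenberg, \emph{Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's method}, Comment. Math. Helv. \textbf{90} (2015).

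\bibitem[Col]{Col} P. Colmez, \emph{R\'esidu en $s=1$ des fonctions z\^eta $p$-adiques}, Invent. Math. \textbf{91} (1988).

\bibitem[Dar]{Dar} H. Darmon, \emph{Thaine's method for circular units and a conjecture of Gross}, Canad. J. Math. \textbf{47} (1995).

\bibitem[DS]{DS} S. Dasgupta and M. Spiess, \emph{Partial zeta values, Gross's tower of fields conjecture, and Gross-Stark units}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[DR]{DR} P. Deligne and K. Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. \textbf{59} (1980).

\bibitem[Gra]{Gra} G. Gras, \emph{Th\'eorie des genres analytique des fonctions $L$ $p$-adiques des corps totalement r\'eels}, Invent. Math. \textbf{86} (1986).

\bibitem[Gro]{Gro} B. Gross, \emph{On the values of abelian $L$-functions at $s=0$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{35} (1988).

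\bibitem[Hir]{Hir} M. Hirose, \emph{Shintani zeta functions and a refinement of Gross's leading term conjecture}, preprint (2016).

\bibitem[Ka]{Ka} N. Katz, \emph{Another look at $p$-adic $L$-functions for totally real fields}, Math. Ann. \textbf{255} (1981).

\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Refined class number formulas for $\mathbb G_m$}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016).

\bibitem[Ru]{Ru} K. Rubin, \emph{A Stark conjecture ``over $\Z$'' for abelian $L$-functions with multiple zeros}, Ann. Inst. Fourier \textbf{46} (1996).

\bibitem[Sa]{Sa} T. Sano, \emph{Refined abelian Stark conjectures and the equivariant leading term conjecture of Burns}, Compos. Math. \textbf{150} (2014).

\bibitem[Sh]{Sh} T. Shintani, \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976).

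\bibitem[So]{So} D. Solomon, \emph{$p$-adic abelian Stark conjectures at $s=1$}, Ann. Inst. Fourier \textbf{52} (2002).

\bibitem[Sp]{Sp} M. Spiess, \emph{Shintani cocycles and the order of vanishing of $p$-adic Hecke $L$-series at $s=0$}, Math. Ann. \textbf{359} (2014).

\bibitem[St]{St} G. A. Steele, \emph{The $p$-adic Shintani cocycle}, Math. Res. Lett. \textbf{21} (2014).

\end{thebibliography}

\end{document}
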